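\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{Bem}[theor]{Remark}
\def\BZ{{\mathbb Z}}
\def\BQ{{\mathbb Q}}
\def\BR{{\mathbb R}}
\def\BC{{\mathbb C}}
\def\BF{{\mathbb F}}
\def\BP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cC{{\mathcal C}}
\def\bR{{\mathbf R}}
\def\bB{{\mathbf B}}
\def\bC{{\mathbf C}}
\def\bM{{\mathbf M}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\End{{\rm End}}
\def\ch{{\rm ch}}
\def\pr{{\rm pr}}
\def\gr{{\rm gr}\,}
\def\tor{{\rm tor}}
\def\Id{{\rm Id}}
\def\SL{{\bf SL}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{The growth of torsion in the cohomology of line bundles on homogeneous spaces}
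\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every line bundle $L$ on a flag scheme $G/P$ over $\BZ$ of relative dimension $n$ and for every degree $q$, the sequence $\ell^{-n-1}\log\#H^q(G/P,L^\ell)_\tor$ is shown to converge. The limit is rational for non-degenerate $L$. On $G/B$ it is positive in a suitable degree along every non-simple wall of a Weyl chamber. This yields an arithmetic Hilbert--Samuel theorem in each single degree, without any positivity assumption. The error term depends on the distribution of primes: for an explicit line bundle on $\SL_3/B$, a square root saving is equivalent to the Riemann hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

The arithmetic Riemann--Roch theorem of Gillet and Soul\'e \cite{GS} relates the complex analytic torsion of a Hermitian line bundle $L$ on an arithmetic variety $X$ to an alternating sum over the groups $H^q(X,L)$. Each group contributes the covolume of its free part and the order of its torsion subgroup. For high powers of an ample bundle only $H^0$ remains, and the asymptotics of analytic torsion found by Bismut and Vasserot \cite{BiV} give the arithmetic Hilbert--Samuel theorem. Finski \cite{Fi} extended these asymptotics to all orders. K\"ohler made the full expansion explicit on Hermitian symmetric spaces and, for isolated fixed points, on all flag manifolds \cite{K1}, and he determined its logarithmic part in general \cite{K2}.

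For a bundle which is not ample, the alternating sum does not determine the individual groups. The same difficulty is well known for real analytic torsion. Bergeron and Venkatesh \cite{BeV} used it to produce exponentially large torsion in the homology of arithmetic groups, and M\"uller and Pfaff \cite{MP} did so along rays of highest weights. The growth rate in a single degree is the subject of conjectures in these papers. It is known in special situations, such as the case of dimension three treated in \cite{MM}.

This article solves the corresponding problem for coherent cohomology on homogeneous spaces. Let $G$ be a simply connected semisimple Chevalley group over $\BZ$ and let $P$ be a parabolic subgroup. Alternating sums of the torsion in $H^q(G/P,L)$ occur in the sum formulae of Jantzen and Andersen (\cite[II.8]{Jan}, \cite{AK}). Kaiser and K\"ohler \cite{KK} related these formulae to analytic torsion, and \cite[Th.~7.1]{K1} gives their asymptotic expansion for dominant weights, where the torsion subgroups vanish. The individual groups are much less accessible. They control the cohomology of line bundles in characteristic $p$, which is unknown in general (see \cite{An2}). Explicit results include those for $\SL_3$ \cite{Gr} and for the variety of points and hyperplanes (\cite{Liu}, \cite{KMRR}).

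The main result is proved in Section \ref{SecAsympt}.

\begin{theor}\label{main}
Let $L$ be any line bundle on $X=G/P$, let $n$ be the relative dimension of $X$ over $\BZ$ and let $q\geq0$. Then the limit
\[
\tau_q(L):=\lim_{\ell\to\infty}\frac{\log\#H^q(X,L^\ell)_\tor}{\ell^{n+1}}
\]
exists. It equals $\int_0^\infty f(t)\,dt$ for a bounded function $f\geq0$ with bounded support, which on compact subsets of $]0,\infty[$ is piecewise polynomial with rational coefficients and rational break points.

If $L$ is non-degenerate in the sense that $c_1(L)^n\neq0$, then $f$ vanishes near $0$, the number $\tau_q(L)$ is rational, and
\begin{equation}\label{primesum}
\log\#H^q(X,L^\ell)_\tor=\ell^n\sum_{p\ {\rm prime}}f\Big(\frac p\ell\Big)\log p+O(\ell^{n+1/2}).
\end{equation}
\end{theor}

The proof rests on an exact formula at all primes which are not too small compared with the weight. Let $\Lambda$ be the weight lattice, $\rho$ the Weyl vector, $N$ the number of positive roots and $L_\eta$ the line bundle of weight $\eta$. Alcoves are taken with respect to the hyperplanes $\<\cdot,\beta^\vee\>\in\BZ$ in $\Lambda_\BR$.

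\begin{theor}\label{local}
For each $q$ there is a continuous function $F_q:\Lambda_\BR\to[0,\infty[$, given on each alcove by a rational polynomial of degree at most $N$, with the following property. For every $C>0$ and all sufficiently large primes $p$,
\[
v_p\big(\#H^q(G/B,L_\eta)_\tor\big)=p^NF_q\Big(\frac{\eta+\rho}p\Big)
\qquad\mbox{for all $\eta\in\Lambda$ with }|\eta|\leq Cp.
\]
\end{theor}

The more precise Theorem \ref{layers} also covers the elementary divisors and the action of the maximal torus. On $G/B$ one obtains
\begin{equation}\label{tauint}
\tau_q(\lambda):=\tau_q(L_\lambda)=\int_0^\infty t^NF_q(\lambda/t)\,dt,
\end{equation}
and this extends to a continuous function on $\Lambda_\BR$. The next result shows that exponential growth does occur. It concerns weights on a wall, for which $L_{\ell\lambda-\rho}$ is acyclic over $\BQ$. These play the role of the acyclic coefficients in \cite{BeV}.

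\begin{theor}\label{walls}
Assume that $\lambda\in\Lambda$ is orthogonal to exactly one positive root $\alpha$, and set $q:=\#\{\beta>0\,|\,\<\lambda,\beta^\vee\>\leq0\}$. Then $\tau_q(\lambda)>0$ if and only if $\alpha$ is not simple. For $G$ simple, the function $\tau_q$ is non-zero precisely for $2\leq q\leq N-1$.
\end{theor}

Now equip $X(\BC)$ and $L$ with metrics which are invariant under the compact form of $G$ associated to a Chevalley basis. With respect to the $L^2$-metric set
\[
\widehat{\deg}\,H^q(X,L^\ell):=\log\#H^q(X,L^\ell)_\tor-\log{\rm covol}\,H^q(X,L^\ell)_{\rm free}.
\]

\begin{theor}\label{HS}
For every such Hermitian line bundle on $G/P$ and every $q$, the sequence $\ell^{-n-1}\,\widehat{\deg}\,H^q(X,L^\ell)$ converges.
\end{theor}

The expansions in \cite{K1} proceed to all orders in $\ell^m$ and $\ell^m\log\ell$. For a single degree, Eq.\ (\ref{primesum}) shows that the error after the first term already involves the zeros of the Riemann zeta function. This cannot be avoided.

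\begin{theor}\label{RH}
Let $X=\SL_3/B\subset\BP^2_\BZ\times\BP^2_\BZ$. Then $\log\#H^2(X,\cO_X(3\ell,-2\ell))\sim\ell^4/64$. The Riemann hypothesis holds if and only if, for every $\varepsilon>0$,
\[
\log\#H^2(X,\cO_X(3\ell,-2\ell))=\frac{\ell^4}{64}+O(\ell^{7/2+\varepsilon}).
\]
\end{theor}

To prove Theorem \ref{local} we attach to each alcove finitely many complexes of graded modules over a polynomial ring $\BZ[1/D][\delta]$. Their specialisations at $\delta=p$ compute the composition factors of the $p$-torsion. The model for statements of this kind is the independence of $p$ theorem of Andersen, Jantzen and Soergel \cite{AJS}. Our tool is an action of Soergel bimodules by wall-crossing functors. Over fields such an action was conjectured by Riche and Williamson \cite{RW} and constructed by Bezrukavnikov and Riche \cite{BR} and by Ciappara \cite{Ci}. Orders of torsion groups require a version over $\BZ_p$. We derive it in Section \ref{SecBimod}, following the strategy of \cite{BR} and using the Kostant--Whittaker reduction of Bezrukavnikov and Finkelberg \cite{BF}.

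The method is restricted to homogeneous spaces. It determines $F_q$ on each alcove by a finite computation, and we give a closed formula only for $\SL_3$ (Prop.\ \ref{SL3}).

\section{Bounds for the torsion and a sum formula}

Fix a split maximal torus $T$ and a Borel subgroup $T\subset B\subset P$. As in \cite{Jan}, the roots of $B$ are the negative ones. Let $\Sigma\supset\Sigma^+$ be the roots and the positive roots, $W$ the Weyl group, and $\Psi$ the set of positive roots outside the Levi subgroup of $P$. Set $|\xi|:=\max_{\beta\in\Sigma}|\<\xi,\beta^\vee\>|$. We mostly use weights shifted by $\rho$ and write
\[
\cL(\xi):=L_{\xi-\rho},\qquad H^q(\xi):=H^q(G/B,\cL(\xi)),\qquad
d(\xi):=\prod_{\beta\in\Sigma^+}\frac{\<\xi,\beta^\vee\>}{\<\rho,\beta^\vee\>}.
\]
The Euler characteristic of $\cL(\xi)$ is the Weyl character $\chi_\xi$, of dimension $d(\xi)$. Every line bundle on $X$ is given by a character $\eta$ of $P$, and then $H^q(X,L_\eta)=H^q(\eta+\rho)$. For a finite $T$-module $M$ set $\ch_pM:=\sum_\mu v_p(\#M_\mu)e^\mu$.

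Let $\alpha$ be a simple root with $m:=\<\xi,\alpha^\vee\>>0$, and let $\pi:G/B\to G/P_\alpha$ be the associated $\BP^1$-bundle. By \cite[II.8.13]{Jan} there is an equivariant map
\begin{equation}\label{rankone}
R^1\pi_*\cL(s_\alpha\xi)\longrightarrow\pi_*\cL(\xi)
\end{equation}
of bundles of rank $m$, which on the fibre at the origin multiplies the weight space $\xi-\rho-j\alpha$ by $\pm\binom{m-1}j$, $0\leq j<m$. Set $q(\xi):=\#\{\beta\in\Sigma^+\,|\,\<\xi,\beta^\vee\><0\}$ and let $\xi^+$ be the dominant element of $W\xi$. Composing $q(\xi)$ of these maps gives a morphism
\[
\varphi_\xi:R\Gamma(\cL(\xi))[q(\xi)]\longrightarrow R\Gamma(\cL(\xi^+)).
\]
By Kempf's theorem the target is a free $\BZ$-module in degree $0$. It vanishes for singular $\xi$. Let $I(\xi)$ be the cokernel of $H^{q(\xi)}(\xi)\to H^0(\xi^+)$.

\begin{lemma}\label{bounds}
The groups $H^q(\xi)_\tor$ and $I(\xi)$ are annihilated by ${\rm lcm}(1,\dots,|\xi|)^N$. If $\eta=\xi-\rho$ is a character of $P$ and $\xi\neq0$, then for every prime $p$
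\[
v_p(\#H^q(\xi)_\tor)\leq N\,\lfloor\log_p|\xi|\rfloor\,(1+|\eta|)^n.
\]
\end{lemma}
\begin{proof}
The binomial coefficients above divide $c:={\rm lcm}(1,\dots,|\xi|)$. Hence there is a morphism opposite to $\varphi_\xi$ such that both compositions equal $c^{q(\xi)}$. This proves the first claim.

The $p$-torsion is generated by at most $\dim H^q(X_{\BF_p},L_\eta)$ elements. We compute this cohomology on a Bott--Samelson resolution of $X$ (\cite[II.14.15]{Jan}), that is, by $n$ successive derived inductions from $B$ to minimal parabolic subgroups. Each step replaces a weight $\mu$ by $|\<\mu,\alpha^\vee\>+1|$ weights between $\mu$ and $s_\alpha\mu$. All weights stay in the convex hull of $W\eta$, so the total dimension is at most $(1+|\eta|)^n$.
\end{proof}

The following is a form of the known sum formulae (compare \cite[II.8.16]{Jan}, \cite{AK}, \cite[Section 7]{KK}). We include the short proof.

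\begin{prop}\label{sumformula}
For every $\xi\in\Lambda$ and every prime $p$,
\[
\sum_q(-1)^q\ch_pH^q(\xi)_\tor-(-1)^{q(\xi)}\ch_pI(\xi)
=\sum_{\beta\in\Sigma^+}\ \sum_{0<j<-\<\xi,\beta^\vee\>}v_p(j)\,\chi_{\xi+j\beta}.
\]
\end{prop}
\begin{proof}
The left hand side is $-(-1)^{q(\xi)}$ times the Euler characteristic of the cone of $\varphi_\xi$. Because of $\chi_{\xi-j\alpha}=-\chi_{\xi-(m-j)\alpha}$, the cokernel of (\ref{rankone}) has Euler characteristic
\[
\sum_{0<j<m}v_p\binom{m-1}j\chi_{\xi-j\alpha}
=\frac12\sum_{0<j<m}v_p\Big(\frac{m-j}j\Big)\chi_{\xi-j\alpha}
=-\sum_{0<j<m}v_p(j)\chi_{\xi-j\alpha}.
\]
Thus both sides satisfy the recursion $E(s_\alpha\xi)=-E(\xi)-\sum_{0<j<m}v_p(j)\chi_{\xi-j\alpha}$. Both vanish for dominant $\xi$.
\end{proof}

Next we need a parabolic version of Andersen's generic vanishing \cite{An1}.

\begin{prop}\label{generic}
There is a constant $C_0$ depending only on $G$ with the following property. Let $p\geq C_0$, $r\geq0$, and let $\eta$ be a character of $P$ with $|\eta|\leq p^{r+1}/C_0$. If $H^q(X_{\BF_p},L_\eta)\neq0$, then
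\[
\#\{\beta\in\Psi\,|\,\<\eta,\beta^\vee\><-C_0p^r\}\leq q\leq\#\{\beta\in\Psi\,|\,\<\eta,\beta^\vee\>\leq C_0p^r\}.
\]
\end{prop}
\begin{proof}
We work over $\BF_p$. Let $G_r$ be the $r$-th Frobenius kernel. Induction from $P$ to $G_rP$ is exact. The composition factors of ${\rm ind}_P^{G_rP}\eta$ have the form $V\otimes E^{(r)}$, where $V$ is a simple $G$-module with $p^r$-restricted highest weight and $E$ is a simple $P$-module. Comparing weights shows that the highest weight $\nu$ of $E$ satisfies $|\nu+\rho-\eta/p^r|\leq C_1$, with $C_1$ depending only on $G$.

The derived induction of such a factor to $G$ is $V\otimes H^*(X,E)^{(r)}$ (\cite[I.6.11]{Jan}). The pairings of $\nu$ with the coroots of the Levi subgroup are bounded, so $E={\rm ind}_B^P\nu$ if $C_0$ is large. Also $|\nu+\rho|\leq p$, so Bott's theorem applies (\cite[II.5.5]{Jan}). Hence $H^*(X,E)$ lies in degree $q(\nu+\rho)$, and this number satisfies the stated bounds.
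\end{proof}

We shall use this together with the universal coefficient theorem: $p$-torsion in degree $q$ forces non-zero cohomology over $\BF_p$ in both degrees $q-1$ and $q$.

\section{Translation functors over $\BZ_p$ and Soergel bimodules}\label{SecBimod}

In this section and the next one everything is defined over $\cO:=\BZ_p$, and $p$ is larger than a constant depending on $G$. A lattice is a $G$-module which is free of finite rank over $\cO$.

Let $\cU$ be the enveloping algebra of $\mathfrak g$ and $Z:=\cU^G$. Let $U$ be the unipotent radical of $B$, with Lie algebra $\mathfrak u$. Let $\psi:\mathfrak u\to\cO$ be the character with value $1$ on the negative simple root vectors, and set $Y:=\psi+\mathfrak u^\perp\subset\mathfrak g^*$. The following theorems of Harish-Chandra and Kostant hold over $\BQ$, and hence over $\cO$ for large $p$ by spreading out:
\begin{itemize}
\item $Z\cong\cO[\mathfrak t^*]^W$, where $z\in Z$ acts on the sheaf $\cL(\xi)$ by the scalar $z(\xi)$.
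\item $Y\cong U\times\cS$ for a Kostant slice $\cS$, and $\gr Z\cong\cO[\cS]$.
\item The map $G\times Y\to\mathfrak g^*$ is dominant, also on the special fibre.
\end{itemize}

For lattices $V,V'$ set $\cH(V,V'):=(\Hom(V,V')\otimes\cU)^G$. An element of this space gives a map $V\otimes M\to V'\otimes M$ which is natural in the $\cU$-module $M$. With these morphisms the lattices form a monoidal category. Set
\[
Q:=\cU\big/\textstyle\sum_{a\in\mathfrak u}\cU\,(a-\psi(a)),\qquad\kappa(V):=(V\otimes Q)^U,
\]
where $U$ acts on $Q$ by conjugation. Then $\kappa(V)$ is a $Z$-bimodule. The left action is the diagonal one, and the right action is the one on $Q$.

\begin{prop}\label{whittaker}
The module $\kappa(V)$ is free of finite rank over $Z$ on either side. The functor $\kappa$ is monoidal, and $\cH(V,V')\to\Hom_{Z\otimes Z}(\kappa(V),\kappa(V'))$ is bijective.
\end{prop}
\begin{proof}
We use the Kazhdan filtration as in \cite{GG}, with $V$ graded by its weights. It is bounded below on $V\otimes Q$, and $\gr(V\otimes Q)=V\otimes\cO[Y]$. Because $Y\cong U\times\cS$, the higher cohomology of the group scheme $U$ with values in this module vanishes. Thus $\gr\kappa(V)=V\otimes\cO[\cS]$, and both actions of $Z$ induce multiplication by $\cO[\cS]$. This gives freeness and $\kappa(\cO)=Z$. The action map $Q\otimes_Z\kappa(V)\to V\otimes Q$ is bijective, since its associated graded map is. Tensoring with $V'$ and taking invariants gives $\kappa(V')\otimes_Z\kappa(V)=\kappa(V'\otimes V)$, naturally in both arguments.

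By duality it remains to show that $(V\otimes\cU)^G$ maps bijectively onto the centraliser of $Z$ in $\kappa(V)$. After inverting $p$ this is due to Bezrukavnikov and Finkelberg \cite{BF}, and we recall why the map is onto. If $zv=vz$ for all $z\in Z$, then the symbol of $v$ is killed by the differentials of the invariant polynomials. These span the centraliser at each point of $\cS$. So the symbol is fixed by the group scheme of centralisers, first at semisimple points and then everywhere by density. It therefore extends equivariantly to the regular set and hence to $\mathfrak g^*$. One lifts the extension to $(V\otimes\cU)^G_{\BQ_p}$, subtracts, and proceeds by induction on the degree.

The integral statement follows once we show that an element $a\in(V\otimes\cU)^G$ which maps into $p\,\kappa(V)$ is divisible by $p$. The reduction of $a$ modulo $p$ is $T$-invariant, so its Kazhdan symbol equals its usual symbol. This symbol is an equivariant polynomial map $\mathfrak g^*_{\BF_p}\to V_{\BF_p}$ which vanishes on $Y$. As $G\cdot Y$ is dense, it is zero.
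\end{proof}

We also use Kostant's description \cite[Th.~4.6]{Ko} of the fibres of $\kappa(V)$ in characteristic $0$. If the right action is specialised at a point $\xi$ of $\mathfrak t^*$, then the left action has the eigenvalues $z\mapsto z(\xi+\gamma)$, where $\gamma$ runs through the weights of $V$ with multiplicities.

Let $W_a=\BZ\Sigma\rtimes W$ be the affine Weyl group and $A_0$ the fundamental alcove. For $x=t_\nu w\in W_a$ write $x_p\xi:=w\xi+p\nu$. Consider modules over the distribution algebra ${\rm Dist}(G)$ on which $Z$ acts through a finite $\cO$-algebra. They decompose according to the maximal ideals of $Z$. Let $\pr_\xi$ be the projection for the kernel of $z\mapsto z(\xi)\bmod p$, and let $\hat Z_\xi$ be the completion at this ideal. We have $p\nmid[\Lambda:\BZ\Sigma]$. Hence two weights which are congruent modulo $\BZ\Sigma$ give the same ideal if and only if one is mapped to the other by some $x_p$.

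For $\mu\in\Lambda\cap p\overline{A_0}$ choose a lattice $V_\mu$ in the irreducible representation with extreme weight $\mu-\rho$. The translation functors
\[
T_\mu:=\pr_\mu(V_\mu\otimes\pr_\rho(\cdot)),\qquad T^*_\mu:=\pr_\rho(V_\mu^*\otimes\pr_\mu(\cdot))
\]
are exact and adjoint to each other on both sides. By \cite[II.7.7]{Jan} the following holds for $x\in W_a$.
\begin{itemize}
\item[$(*)$] The only weight of $V_\mu\otimes x_p\rho$ in the orbit of $\mu$ is $x_p\mu$. The weights of $V_\mu^*\otimes x_p\mu$ in the orbit of $\rho$ are the $(xw)_p\rho$ with $w_p\mu=\mu$. All of them have multiplicity one.
\end{itemize}

A \emph{letter} $I$ is either a simple reflection $s$ of $W_a$ or the symbol $o$. Put $W_s:=\{1,s\}$ and $W_o:=W$. Choose $\mu_I\in\Lambda\cap p\overline{A_0}$ with stabiliser $W_I$ (\cite[II.6.3]{Jan}), so that $\mu_o=0$. Set $T_I:=T_{\mu_I}$ and $\Theta_I:=T_I^*T_I$. The group $W_a$ acts through the maps $x_p$ on the ring $R:=\cO[[\mathfrak t^*]]$ of power series in $y\in\mathfrak t^*$. Set $R^I:=R^{W_I}$ and $B_I:=R\otimes_{R^I}R$. For a word $u=I_1\cdots I_k$ define
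\[
\Theta_u:=\Theta_{I_1}\circ\dots\circ\Theta_{I_k},\qquad B_u:=B_{I_1}\otimes_R\dots\otimes_RB_{I_k}.
\]
Let $a_s\in R$ be the affine linear form defining the hyperplane of $s$. As $R=R^s\oplus a_sR^s$, the modules of bimodule maps $\Hom(R,B_s)$ and $\Hom(B_s,R)$ are free of rank one. They are generated by $i_s:1\mapsto a_s\otimes1+1\otimes a_s$ and by the multiplication $m_s$.

\begin{prop}\label{action}
The assignment $B_u\mapsto\Theta_u$ extends to a monoidal functor on all bimodule maps, with the following properties.
\begin{itemize}
\item[(a)] The maps $\Hom(R,B_u)\to\Hom_G(\cO,\Theta_u\cO)$ and $\Hom(B_u,R)\to\Hom_G(\Theta_u\cO,\cO)$ are onto. For the empty word they are given by evaluation at $y=0$.
\item[(b)] Up to units of $R$, the maps $i_s$ and $m_s$ act as the adjunction morphisms $\Id\to\Theta_s$ and $\Theta_s\to\Id$.
\end{itemize}
\end{prop}
\begin{proof}
The map $z\mapsto z(\rho-y)$ identifies $\hat Z_\rho$ with $R$. The map $z\mapsto z(\mu_I-y)$ identifies $\hat Z_{\mu_I}$ with $R^I$, because $w(\mu_I-y)=\mu_I-x_py$ for $x=t_\nu w\in W_I$.

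The functor $T_I$ is cut out of $V_{\mu_I}\otimes\cdot$ by an idempotent in $\cH(V_{\mu_I},V_{\mu_I})\otimes_ZR$. The corresponding summand of $\kappa(V_{\mu_I})\otimes_ZR$ is free over $R$. By Kostant's theorem and $(*)$ it has rank one, and $z$ acts from the left by $z(\mu_I-y)$. Thus it is the $(R^I,R)$-bimodule $R$.

In the same way $T_I^*$ corresponds to an $(R,R^I)$-bimodule which is free of rank $\#W_I$ over $R^I$. At the generic point the left action is diagonalisable, and $r\in R$ has the eigenvalues $w(r)$, $w\in W_I$. Therefore the two actions of $R^I$ agree. The module is then maximal Cohen--Macaulay over the regular local ring $R$, hence free, and its rank is one. It follows that $\Theta_I$ corresponds to $B_I$ and $\Theta_u$ to $B_u$. Since $R$ is flat over $Z$, Prop.\ \ref{whittaker} converts bimodule maps into natural transformations, compatibly with both compositions.

The module $\Theta_u\cO$ is a summand of a tensor product $V$ of lattices. Every $G$-map between $\cO$ and $V$ belongs to $\cH(\cO,V)$ or $\cH(V,\cO)$. Composing with the idempotent proves (a).

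The adjunction morphisms come from the coevaluation and the evaluation for $V_{\mu_s}$. So they correspond to $r\,i_s$ and $r'm_s$ with $r,r'\in R$. They are non-zero on any simple $G$-module which is not killed by $T_s$, and such modules exist by $(*)$. The maximal ideal of $R$ acts by zero on a simple module. Hence $r$ and $r'$ are units.
\end{proof}

\section{The torsion at large primes}

Consider the Rouquier complexes $B_s^+:=[R\stackrel{i_s}\to B_s]$ and $B_s^-:=[B_s\stackrel{m_s}\to R]$, with $B_s$ in degree $0$. For $x\in W_a$ fix an expression $x=s_1\cdots s_k$. Let $\epsilon_j$ be $+$ or $-$ according as the $j$-th step of the gallery $A_0,s_1A_0,s_1s_2A_0,\dots$ crosses its wall in the direction of a positive or a negative root. Set
\[
C_x:=B_{s_k}^{\epsilon_k}\otimes_R\dots\otimes_RB_{s_1}^{\epsilon_1}.
\]
The signs do not depend on $p$. By Prop.\ \ref{action} we can apply $C_x$ to the trivial module.

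\begin{prop}\label{rouquier}
For $x\in W_a$ and $\mu\in\Lambda\cap p\overline{A_0}$ there is an isomorphism of $G$-modules $H^q(x_p\mu)\otimes\cO\cong T_\mu H^q(C_x\cO)$.
\end{prop}
\begin{proof}
Consider the equivariant vector bundles on $G/B$, with ${\rm Dist}(G)$-linear differential operators as morphisms. Let $\cC$ be the idempotent completion of this category. The translation functors and their adjunctions are defined on $\cC$. A differential operator which kills a subbundle, or takes values in it, induces a differential operator on the quotient, or to the subbundle. So we may filter $V\otimes\cL(\xi)$ by line bundles and discard those killed by the projection. By $(*)$ this gives $T_\mu\cL(x_p\rho)\cong\cL(x_p\mu)$ in $\cC$. It also gives an exact sequence
\begin{equation}\label{ses}
0\to\cL(\xi_-)\to\Theta_s\cL(\xi)\to\cL(\xi_+)\to0
\end{equation}
with morphisms in $\cC$. Here $\xi:=x_p\rho$, and $\xi_-<\xi_+$ are the two weights $\xi$ and $(xs)_p\rho$.

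A differential operator is determined by its action on the sections over the open cell. For a line bundle these sections form, after inverting $p$, a dual Verma module. Hence $\End_\cC(\cL(x_p\mu_s))=\cO$. By adjunction, both $\Hom_\cC(\cL(\xi),\Theta_s\cL(\xi))$ and $\Hom_\cC(\Theta_s\cL(\xi),\cL(\xi))$ are generated over $\cO$ by the adjunction morphisms. Neither map in (\ref{ses}) is divisible by $p$. So the one which involves $\cL(\xi)$ is an adjunction morphism up to a unit.

By Prop.\ \ref{action}(b), $\cL((xs)_p\rho)$ is therefore quasi-isomorphic to $B_s^+\cL(\xi)$ if $\xi=\xi_-$, and to $B_s^-\cL(\xi)$ if $\xi=\xi_+$. By induction $\cL(x_p\rho)$ is quasi-isomorphic to $C_x\cL(\rho)$. The \v Cech complex of an affine cover commutes with all our functors, and the \v Cech complex of $\cL(\rho)$ is a resolution of the trivial module $\cO$. This gives the isomorphism for ${\rm Dist}(G)$, and thus for $G$ (\cite[II.1.20]{Jan}).
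\end{proof}

\begin{lemma}\label{model}
Fix $x\in W_a$, a word $u$ and a degree $q$. There are integers $n_0,n_1,n_2,\ldots\geq0$, almost all zero, such that for all large $p$
\[
H^q\big(\Hom_G(\cO,\Theta_uC_x\cO)\big)\cong\cO^{n_0}\oplus\bigoplus_{e\geq1}(\BZ/p^e)^{n_e}.
\]
\end{lemma}
\begin{proof}
Let $A:=\BZ[1/D][\delta]$, where the integer $D$ is divisible by $\#W$ and will be enlarged finitely many times. Let $\bR:=A[\mathfrak t^*]$ be the graded ring of polynomials in $(y,\delta)$. The element $t_\nu w\in W_a$ acts by $(y,\delta)\mapsto(wy+\delta\nu,\delta)$. Each $W_I$ acts as a reflection group, so we may assume that $\bR$ is free over $\bR^I$. The definitions of $B_v$ and of $B_u\otimes_RC_x$ make sense over $\bR$. They give graded bimodules $\bB_v$ and a complex $\bC$ with homogeneous differentials. These do not depend on $p$, and they yield the former objects under the base change $\bR\to R$, $\delta\mapsto p$.

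A finitely generated graded $\bR$-module $K$ has no $\BZ$-torsion after enlarging $D$. Then $\delta-p$ is injective on $K\otimes_\BZ\cO$, as one sees from the component of lowest degree. The ring $R$ is flat over $(\bR\otimes_\BZ\cO)/(\delta-p)$. Hence ${\rm Tor}_i^\bR(K,R)=0$ for $i>0$. Applying this to cokernels shows that the kernel and the image of a given map of finitely generated graded modules commute with the base change, once $D$ is large enough. The same is true for $A\to\cO$.

Let $v$ be one of the finitely many words occurring in $\bC$. The modules $\Hom(\bR,\bB_v)$ and $\Hom(\bB_v,\bR)$ are kernels of graded maps between free right $\bR$-modules of finite rank. So their base changes are $\Hom(R,B_v)$ and $\Hom(B_v,R)$. Choose homogeneous generators $g_1,\dots,g_r$ of $\Hom(\bB_v,\bR)$ and let $\bM(\bB_v)$ be the image of
\[
\Hom(\bR,\bB_v)\to A^r,\qquad h\mapsto\big((g_j\circ h)_{|y=0}\big)_j.
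\]
The kernel of this map does not depend on the generators, and it is respected by bimodule maps. Thus $\bM(\bC)$ is a complex of graded torsion-free $A$-modules.

Representations of $G_{\BQ_p}$ are semisimple. Therefore the composition pairing between the free $\cO$-modules $\Hom_G(\Theta_v\cO,\cO)$ and $\Hom_G(\cO,\Theta_v\cO)$ is non-degenerate over $\BQ_p$. By Prop.\ \ref{action}(a), $\Hom_G(\cO,\Theta_v\cO)$ is then the image of the analogous map $\Hom(R,B_v)\to\cO^r$. This image is $\bM(\bB_v)\otimes_A\cO$. We obtain an isomorphism of complexes
\[
\Hom_G(\cO,\Theta_uC_x\cO)\cong\bM(\bC)\otimes_A\cO.
\]
Over $\BQ[\delta]$, a bounded complex of graded free modules of finite rank is a direct sum of shifts of the complexes $\BQ[\delta]$ and $[\BQ[\delta]\stackrel{\delta^e}\to\BQ[\delta]]$, $e\geq0$. After enlarging $D$, such a decomposition of $\bM(\bC)$ exists over $A$. Now set $\delta=p$.
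\end{proof}

To recover the cohomology of $C_x\cO$ from these groups we pass through the Steinberg block. Call a $G$-module $M=\pr_\rho M$ \emph{$c$-bounded} if it is finitely generated over $\cO$ and all its weights satisfy $|\mu|\leq cp$. Let $\mathcal N$ be the abelian group generated by symbols $[x]$, $x\in W_a$, with relations $[wx]={\rm sign}(w)[x]$ for $w\in W$. It is a right $W_a$-module. The map $[x]\mapsto\chi_{x_p\rho}$ identifies $\mathcal N$ with the group of virtual characters of the principal block. By $(*)$, $\Theta_I$ acts on it as right multiplication by $\sigma_I:=\sum_{w\in W_I}w$. For $a\in\mathcal N$ let $\phi_u(a)$ be the coefficient of $[1]$ in $\Theta_ua$. The linear form $\phi_u$ does not depend on $p$.

\begin{lemma}\label{test}
\begin{itemize}
\item[(a)] Let $u$ contain the letter $o$ and let $c>0$. For large $p$ the functor $\Hom_G(\cO,\Theta_u(\cdot))$ is exact on $c$-bounded modules. If $M$ is such a module, finite and in the principal block, then $\Hom_G(\cO,\Theta_uM)$ has length $\phi_u(\ch_pM)$.
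\item[(b)] The forms $\phi_u$ for words containing $o$ have no common zero except $0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $u=u'ou''$ and let $\bar u'$ be the reversed word of $u'$. By adjunction
\[
H^i(G,\Theta_uM)=\Ext_G^i(E,M'),\qquad E:=T_o\Theta_{\bar u'}\cO,\quad M':=T_o\Theta_{u''}M.
\]
The simple subquotients of the lattice $E$ and of $M'$ have highest weights $p\nu-\rho$, with $\nu$ in a finite set independent of $p$. The corresponding Weyl module over $\BF_p$ is the tensor product of the Steinberg module with the Frobenius twist of the Weyl module of weight $\nu-\rho$ (\cite[II.3.19]{Jan}). For large $p$ it is simple. By \cite[II.4.13]{Jan} there are no higher extensions between simple Weyl modules. As $\Ext_G^i(E,\cdot)=\Ext^i_{G_{\BF_p}}(E/pE,\cdot)$ on modules killed by $p$, we get $\Ext^i_G(E,M')=0$ for $i>0$ and finite $M'$. For a lattice $M'$ the same follows by Nakayama's lemma, these groups being finitely generated (\cite[II.B.5]{Jan}). The general case is an extension of these two. This proves exactness.

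For any finite $G$-module, the alternating sum of the lengths of the groups $H^i(G,\cdot)$ is the coefficient of $\chi_\rho$ in its character, again by \cite[II.4.13]{Jan}. This gives the formula for the length.

(b) The elements $\sigma_s$ generate the ring $\BZ[W_a]$. So if all these $\phi_u$ vanish at $a$, then the coefficient of $[1]$ in $ax\sigma_ox'$ vanishes for all $x,x'\in W_a$. Thus $ax\sigma_o=0$ for all $x$. Write $a=\sum_\nu a_\nu[t_\nu]$ in the basis $([t_\nu])_{\nu\in\BZ\Sigma}$. Then
\[
0=a\,t_\gamma\,\sigma_o=\sum_\nu a_\nu\sum_{w\in W}{\rm sign}(w)\,[t_{w(\nu+\gamma)}].
\]
For sufficiently dominant $\gamma\in\BZ\Sigma$, the weights $w(\nu+\gamma)$ with $a_\nu\neq0$ are pairwise distinct. Hence $a=0$.
\end{proof}

\begin{theor}\label{layers}
Fix $x\in W_a$ and $q\geq0$. There are integers $c_{e,x'}$ $(e\geq1$, $x'\in W_a)$, almost all zero, such that for all large $p$ and all $\mu\in\Lambda\cap p\overline{A_0}$ the module $M:=H^q(x_p\mu)_\tor$ satisfies
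\[
\ch_p(p^{e-1}M/p^eM)=\sum_{x'}c_{e,x'}\,\chi_{x'_p\mu}\qquad(e\geq1).
\]
\end{theor}
\begin{proof}
An exact $\cO$-linear functor commutes with taking the torsion submodule and with forming $M_e:=p^{e-1}M/p^eM$. By Prop.\ \ref{rouquier} and $(*)$ we may therefore assume $\mu=\rho$. By Lemma \ref{bounds} only $e\leq N$ has to be considered.

The terms of $C_x\cO$ lie in the principal block, and they are $c$-bounded with $c$ independent of $p$. Thus $\ch_pM_e$ lies in a subgroup of $\mathcal N$ of finite rank which is independent of $p$. By Lemma \ref{test}(b), finitely many words $u$ containing $o$ suffice for the forms $\phi_u$ to separate the elements of this subgroup. For each of these words, Lemma \ref{test}(a) gives
\[
\Hom_G(\cO,\Theta_uH^q(C_x\cO))=H^q\big(\Hom_G(\cO,\Theta_uC_x\cO)\big)
\]
for large $p$. With the integers of Lemma \ref{model} it follows that $\phi_u(\ch_pM_e)=\sum_{e'\geq e}n_{e'}$. So the element $\ch_pM_e\in\mathcal N$ is independent of $p$.
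\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
On the closed alcove $x\overline{A_0}$ define a polynomial by
\begin{equation}\label{defF}
F_q(x\zeta):=\sum_{e,x'}c_{e,x'}\,d(x'\zeta)\qquad(\zeta\in\overline{A_0}).
\end{equation}
Since $d(x'_p\mu)=p^Nd(x'(\mu/p))$, the asserted formula holds on $x\overline{A_0}$ for large $p$. In particular $F_q\geq0$. A bounded set meets only finitely many alcoves, which gives the uniformity in $\eta$.

The polynomials of two adjacent alcoves agree at all points of $\frac1p\Lambda$ on their common face, for all large $p$. These points are dense in the face, because each coroot maps $\Lambda$ onto $\BZ$. Any two alcoves around a point are joined by a gallery around that point. Hence $F_q$ is well-defined and continuous.
\end{proof}

\section{Asymptotic behaviour of the torsion}\label{SecAsympt}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L=L_\lambda$ with $\lambda\neq0$, and set $a(\ell,p):=v_p(\#H^q(X,L^\ell)_\tor)$. Lemma \ref{bounds} shows that $a(\ell,p)=0$ for $p>|\ell\lambda+\rho|$, and that
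\begin{equation}\label{crude}
a(\ell,p)\log p=O(\ell^n\log\ell)\qquad\mbox{uniformly in }p.
\end{equation}

Call the positive numbers of the form $|\<\lambda,\beta^\vee\>|/k$, $k\in\BZ^+$, break points. They accumulate only at $0$, and the largest is $|\lambda|$. Let $t_1<t_2$ be consecutive break points. For $\ell$ large and $t_1\ell+|\rho|<p<t_2\ell-|\rho|$, the point $(\ell\lambda+\rho)/p$ lies in an alcove which depends only on $t_1$. By Theorem \ref{local}, $a(\ell,p)$ is given in this range by a rational polynomial in $\ell$ and $p$.

By (\ref{crude}) these values are $O(\ell^n)$. Every $t\in\,]t_1,t_2[$ is a limit of quotients $p/\ell$, so the polynomial has degree at most $n$. Write its part of degree $n$ as $\ell^nf(p/\ell)$. This defines $f$ on $]t_1,t_2[$. We put $f=0$ at the break points and beyond $|\lambda|$. Lemma \ref{bounds} gives $0\leq f\leq N|\lambda|^n$.

Fix $\varepsilon>0$. Only boundedly many primes $p\geq\varepsilon\ell$ lie within distance $|\rho|$ of $\ell$ times a break point. With (\ref{crude}) and Chebyshev's estimate we find
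\begin{equation}\label{large}
\sum_{p\geq\varepsilon\ell}a(\ell,p)\log p=\ell^n\sum_{p\geq\varepsilon\ell}f\Big(\frac p\ell\Big)\log p+O_\varepsilon(\ell^n\log\ell).
\end{equation}
By the prime number theorem this is $\ell^{n+1}\int_\varepsilon^\infty f(t)\,dt+o(\ell^{n+1})$. For large $\ell$ there are at most $2\varepsilon\ell/\log\ell$ primes below $\varepsilon\ell$. By (\ref{crude}) they contribute $O(\varepsilon\ell^{n+1})$, with a constant independent of $\varepsilon$. Letting $\varepsilon\to0$ proves the first part.

Now assume $c_1(L)^n\neq0$. By Weyl's dimension formula this means that $\<\lambda,\beta^\vee\>\neq0$ for all $\beta\in\Psi$. Choose $C>C_0|\lambda|$, and let $p\geq C_0$ and $\ell\geq C$. Let $r\geq0$ be maximal with $Cp^r\leq\ell$. If $p^{r+1}\geq C\ell$, then by Prop.\ \ref{generic} the cohomology of $L^\ell$ over $\BF_p$ lies in a single degree, and so $a(\ell,p)=0$. Hence a prime $p\geq C_0$ can only contribute if one of its powers lies in $]\ell/C,C\ell[$.

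It follows that $f$ vanishes on $]0,1/C[$. So $f$ has finitely many pieces, and its integral is rational. For large $\ell$, the contributing primes below $\ell/C$ are smaller than $\sqrt{C\ell}$. There are $O(\sqrt\ell/\log\ell)$ of them, and by (\ref{crude}) they contribute $O(\ell^{n+1/2})$. Together with Eq.\ (\ref{large}) for $\varepsilon=1/C$ this proves Eq.\ (\ref{primesum}).
\end{proof}

For $P=B$ the construction gives $f(t)=t^NF_q(\lambda/t)$ away from the break points, which is Eq.\ (\ref{tauint}). By Lemma \ref{bounds}, $F_q(\zeta)\leq N|\zeta|^N$, and $F_q(\zeta)=0$ for $|\zeta|<1$. Dominated convergence shows that $\tau_q$ is continuous on $\Lambda_\BR$.

\begin{Bem}\label{errors}
For non-degenerate $L$, partial summation in Eq.\ (\ref{primesum}) gives
\[
\log\#H^q(X,L^\ell)_\tor=\tau_q(L)\,\ell^{n+1}+O\big(\ell^{n+1}e^{-c\sqrt{\log\ell}}\big)
\]
for some $c>0$. Under the Riemann hypothesis the error is $O(\ell^{n+1/2}\log^2\ell)$.
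\end{Bem}

\section{The case of weights on a wall}

\begin{proof}[Proof of Theorem \ref{walls}]
If $\alpha$ is simple, then $\cL(\ell\lambda)$ has no cohomology. So $F_q$ vanishes on the ray through $\lambda$, and $\tau_q(\lambda)=0$.

Assume that $\alpha$ is not simple. Choose $t>0$ such that for all positive roots $\beta\neq\alpha$ the number $|\<\lambda/t,\beta^\vee\>|$ is larger than $C_0+1$ and not an integer. Take $p$ and $\ell$ large with $p/\ell$ close to $t$, and set $\xi:=\ell\lambda$. Then only $1$ and $s_\alpha$ fix $\xi$ under the action $x\mapsto x_p$. By Prop.\ \ref{generic} with $r=1$, the cohomology of $\cL(\xi)$ over $\BF_p$ lies in the degrees $q-1$ and $q$. Hence $p$-torsion occurs only in degree $q$. As $I(\xi)=0$, Prop.\ \ref{sumformula} computes $\ch_pH^q(\xi)$.

We have $\chi_{\xi+js_\alpha\beta}=-\chi_{\xi+j\beta}$. Thus the positive roots $\beta$ with $s_\alpha\beta>0$ together contribute zero, and
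\begin{equation}\label{wallsum}
\ch_pH^q(\xi)=\sum_{\beta\in\Delta}\ \sum_{0<kp<-\<\xi,\beta^\vee\>}\chi_{\xi+kp\beta},\qquad
\Delta:=\{\beta>0\,|\,s_\alpha\beta<0,\ \<\lambda,\beta^\vee\><0\}.
\end{equation}
Since $\alpha$ is not simple, there is a positive root $\beta\neq\alpha$ with $s_\alpha\beta<0$. Either $\beta$ or $-s_\alpha\beta$ lies in $\Delta$. So the sum is not empty.

Suppose that $w(\xi+kp\beta)=\xi+k'p\beta'$ for two of its terms and some $w\in W$. Then $w\xi\in\xi+p\BZ\Sigma$, so $w\in\{1,s_\alpha\}$. The case $w=s_\alpha$ is impossible, because $s_\alpha\beta<0<\beta'$. The weights in (\ref{wallsum}) are therefore regular and pairwise non-conjugate, and the sum is not zero. By Theorem \ref{local}, $F_q(\ell\lambda/p)>0$. As $F_q$ is continuous and non-negative, Eq.\ (\ref{tauint}) gives $\tau_q(\lambda)>0$.

For the last assertion, note that $\dim H^0$ does not depend on the characteristic, by Kempf's theorem. By Serre duality the same holds for $H^N$. So there is no torsion in the degrees $0$, $1$ and $N$. Let $G$ be simple of rank $r$ and let $2\leq q\leq N-1$. It suffices to find a reduced word $s_1\cdots s_q$ in $W$ such that $s_1\cdots s_{q-1}\alpha_q$ is not simple. One then takes $\lambda$ in the interior of the last wall of the associated gallery of Weyl chambers.

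For $q\leq r$, use distinct simple roots, each joined to an earlier one in the Dynkin diagram. Replacing $\lambda$ by $-\lambda$ treats the degrees $q\geq N+1-r$. For the other degrees use the reduced word for the longest element which alternates between the two classes of a bipartition of the diagram (\cite[V.6, Ex.~2]{Bou}). The roots belonging to its first and last blocks are exactly the $r$ simple roots. So the root in position $q$ is not simple for $r<q\leq N-r$.
\end{proof}

\begin{Bem}
The alternating sum can miss this growth completely. Take $G=\SL_3\times\SL_3$ and the weight $(\xi,\xi)$, with $\xi$ on a non-simple wall, and set $M:=H^2(\xi)$. The cohomology consists of ${\rm Tor}(M,M)$ in degree $3$ and $M\otimes M$ in degree $4$. These groups have the same order, and $\tau_3=\tau_4>0$ along this ray.
\end{Bem}

\section{Application to the arithmetic Hilbert--Samuel function}

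\begin{proof}[Proof of Theorem \ref{HS}]
For large $\ell$ the weight $\xi:=\ell\lambda+\rho$ lies in a fixed open Weyl chamber. The free part of the cohomology is then a lattice in an irreducible representation of dimension $b:=|d(\xi)|=O(\ell^n)$, in the fixed degree $q_0:=q(\xi)$. By Theorem \ref{main} only its covolume remains to be treated. Rescaling the metric on $L$ changes the logarithm of the covolume by a constant multiple of $\ell b$. So we may normalise all line bundles such that an integral generator at the origin has norm $1$.

Let $w_0\in W$ be the longest element. The maps (\ref{rankone}) give homomorphisms
\begin{equation}\label{chain}
H^N(w_0\xi^+)\longrightarrow H^{q_0}(\xi)_{\rm free}\longrightarrow H^0(\xi^+).
\end{equation}
The cohomology of $\cL(w_0\xi^+)$ has no torsion. Hence Prop.\ \ref{sumformula} shows that the highest weight $\xi^+-\rho$ does not occur in $I(w_0\xi^+)$. Both maps are thus bijective on the highest weight spaces. Let $v$ generate this space in the middle term. For the invariant scalar product with $\|v\|=1$, the two outer lattices are dual to each other (\cite[II.8.17]{Jan}). Therefore
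\begin{equation}\label{covol}
\log{\rm covol}\,H^{q_0}(\xi)_{\rm free}=b\log\|v\|_{L^2}+\log\#I(\xi)-\frac12\log\#I(w_0\xi^+).
\end{equation}

We claim that $\log\|v\|_{L^2}=O(\log\ell)$. The norm of a cohomology class is the least norm of a Dolbeault representative. The norms computed on $G/P$ and on $G/B$ are equivalent uniformly in $\ell$, by pull-back and by fibre integration against a power of a K\"ahler form. On Dolbeault complexes, each step in (\ref{chain}) is the composition of integration along the fibres of $\pi$, the bundle map (\ref{rankone}) and a pull-back. The first and the last map are uniformly bounded for the fibrewise $L^2$-metrics. The bundle map is a multiple of an isometry. The factor is $O(1/m)$, because the highest weight generators in its source and target have norms proportional to $m^{1/2}$ and $m^{-1/2}$. So both maps in (\ref{chain}) have bounded operator norm. By Schur orthogonality and Serre duality, the highest weight generators of the right and the left term have norms proportional to $b^{-1/2}$ and $b^{1/2}$. This proves the claim.

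Now set
\[
J(\xi):=\sum_{\beta\in\Sigma^+}\ \sum_{0<j<-\<\xi,\beta^\vee\>}d(\xi+j\beta)\log j.
\]
Summing Prop.\ \ref{sumformula} over all primes gives
\[
(-1)^{q_0}\log\#I(\xi)=\sum_q(-1)^q\log\#H^q(\xi)_\tor-J(\xi),\qquad
(-1)^N\log\#I(w_0\xi^+)=-J(w_0\xi^+).
\]
Both $\xi$ and $w_0\xi^+$ are affine functions of $\ell$. By the Euler--Maclaurin formula, or by \cite[Prop.~3.5]{K1}, the sums $J(\xi)$ and $J(w_0\xi^+)$ have asymptotic expansions in $\ell^m$ and $\ell^m\log\ell$, $m\in\BZ$. By Lemma \ref{bounds} they are $O(\ell^{n+1})$. Hence they converge after division by $\ell^{n+1}$. By Theorem \ref{main} the same holds for all terms in Eq.\ (\ref{covol}).
\end{proof}

\section{The flag scheme of $\SL_3$ and the Riemann hypothesis}

For $G=\SL_3$ torsion occurs only in degree $2$. We write weights in the basis of fundamental weights. By Kempf's theorem, Serre duality and the diagram automorphism, it suffices to consider $(a,-b)$ with $0\leq b\leq a$.

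\begin{prop}\label{SL3}
Let $0\leq b\leq a$. If $k\leq b\leq a\leq k+1$ for some $k\in\BZ^+$, then
\[
F_2(a,-b)=\frac{k(k+1)}4\,(b-k)(k+1-a)(1-a+b).
\]
Otherwise $F_2(a,-b)=0$. Consequently
\[
\tau_2(a,-b)=\frac1{48}\sum_{k=1}^\infty\Big(\frac1{k^2}-\frac1{(k+1)^2}\Big)\max\{0,(k+1)b-ka\}^4.
\]
\end{prop}
\begin{proof}
For integers $0<b<a<p^2$, Griffith \cite{Gr} showed that $\cL(a,-b)$ has non-zero $H^2$ over $\BF_p$ if and only if $kp<b<a<(k+1)p$ for some $k\geq1$. This gives the statement about the support.

On the $k$-th triangle, $F_2$ is a harmonic polynomial of degree at most $3$ by Eq.\ (\ref{defF}). By continuity it vanishes on the lines $b=k$ and $a=k+1$. A harmonic polynomial which vanishes on a line is odd under the reflection in that line. So it also vanishes for $a-b=1$, and it is a multiple of the stated product. The factor follows from Prop.\ \ref{sumformula} on the wall $a=b$:
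\[
F_2(a,-a)=\sum_{i=1}^k\frac{i(a-i)(2i-a)}2=\frac{k(k+1)}4(a-k)(k+1-a).
\]
Finally, the $k$-th triangle contributes to Eq.\ (\ref{tauint}) only if $(k+1)b>ka$, and then its contribution is
\[
\frac{k(k+1)}4\int_{a/(k+1)}^{b/k}(b-kt)((k+1)t-a)(t-a+b)\,dt=\frac{(2k+1)((k+1)b-ka)^4}{48k^2(k+1)^2}.
\qedhere
\]
\end{proof}

Thus $\tau_2$ has infinitely many polynomial pieces in a single Weyl chamber. On the wall the series telescopes to $a^4/48$.

\begin{proof}[Proof of Theorem \ref{RH}]
The group $H^2(X,\cO_X(3\ell,-2\ell))$ is finite by Bott's theorem. For $\lambda=(3,-2)$, Prop.\ \ref{SL3} gives $\tau_2(\lambda)=1/64$ and
\[
f(t)=\frac12(2-t)(2t-3)(t-1)\quad\mbox{for }\frac32\leq t\leq2,\qquad f(t)=0\quad\mbox{otherwise.}
\]
The Riemann hypothesis implies the stated estimate by Remark \ref{errors}.

Conversely assume the estimate, and set $S(x):=\sum_p\sum_{r\geq1}f(p^r/x)\log p$. The terms with $r\geq2$ contribute $O(\sqrt x)$. As $f$ is Lipschitz continuous, $S(x)-S(\lfloor x\rfloor)=O(1)$. So Eq.\ (\ref{primesum}) gives $S(x)=x/64+O(x^{1/2+\varepsilon})$. The function $S$ vanishes for $x\leq1$. For ${\rm Re}\,s>1$ one has
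\[
\int_1^\infty S(x)x^{-s-1}\,dx=-\frac{\zeta'(s)}{\zeta(s)}\,\tilde f(s),\qquad\tilde f(s):=\int_{3/2}^2f(t)t^{s-1}\,dt.
\]
The left hand side extends holomorphically to ${\rm Re}\,s>\frac12$, except for a pole at $s=1$. Hence every zero of $\zeta$ in this half plane is a zero of $\tilde f$. Integration gives
\[
s(s+1)(s+2)(s+3)\tilde f(s)=2^s(s^2-7s+18)+\Big(\frac32\Big)^s\,\frac{3s^2+15s-144}8.
\]
A non-trivial zero $s$ of $\zeta$ has $0<{\rm Re}\,s<1$ and $\gamma:=|{\rm Im}\,s|\geq14$. For such $s$,
\[
|s^2-7s+18|\geq\gamma^2-\frac{23}4>\frac{3(\gamma^2+1)+15(\gamma+1)+144}8\geq\frac{|3s^2+15s-144|}8.
\]
Since $|2^s|>|(3/2)^s|$, it follows that $\tilde f(s)\neq0$. Thus $\zeta$ has no zeros with ${\rm Re}\,s>\frac12$.
\end{proof}

\end{document}
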